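\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Order-Optimal Conflict Avoidance\\ for Users with Arbitrary Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixed-weight conflict-avoiding codes (CACs) were introduced to give selected users of an asynchronous collision channel without feedback a higher throughput and a shorter delay. In this paper, we determine how much priority a deterministic scheme can offer. For any number of users and any transmission probabilities with sum at most one, we construct protocol sequences that guarantee each user its slotted ALOHA throughput, up to an arbitrarily small fraction of its transmissions and a constant number of packets per active user. The guarantee holds simultaneously for all active sets, all time offsets and all windows. Hence the whole Massey--Mathys capacity region is approached with order-optimal delay for every user, and the achievable delays are characterized, up to a constant factor, by a Kraft-type inequality. We also determine, up to a constant factor, which mixed-weight CACs exist at every length above a constant times the cube of the largest weight. Finally, we prove that equi-difference CACs of weight $w$ are smaller than optimal CACs by a factor of order $\log w$ at the worst lengths.
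\end{abstract}

\section{Introduction}\label{sec:intro}

In the collision channel without feedback~\cite{MM85}, time is slotted, and a packet is received exactly when no other packet occupies its slot. The users have no common clock and learn nothing from the receiver. Each of them therefore follows a fixed periodic schedule, shifted by an unknown offset. Only some of the potential users are active, and a hard guarantee has to hold for the worst active set and the worst offsets.

Lo, Wong, Xu and Zhang~\cite{LWXZ} recently studied such guarantees for users of different priorities. They introduced mixed-weight conflict-avoiding codes for this purpose and found optimal ones for several families of parameters. This paper treats arbitrary priorities, both for these codes and for general schedules.

\subsection{Conflict-Avoiding Codes}

For $S\subseteq\Z_L$, write $d^*(S)\triangleq\{a-b:\,a,b\in S,\ a\ne b\}$.

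\begin{definition}[\cite{LT05,LWXZ}]
A \emph{mixed-weight conflict-avoiding code (CAC)} of length $L$ with weights $w_1,\ldots,w_N$ consists of sets $S_1,\ldots,S_N\subseteq\Z_L$ such that $|S_i|=w_i$ and the sets $d^*(S_i)$ are pairwise disjoint. It is \emph{equi-difference} if $S_i=\{0,g_i,\ldots,(w_i-1)g_i\}$ for some \emph{generators} $g_i$.
\end{definition}

Shifts of two codewords meet in at most one slot of a period. So user $i$ succeeds in every period if at most $w_i$ users are active. When all weights equal $w$, the largest possible $N$ is denoted by $K(L,w)$, and by $K^e(L,w)$ for equi-difference codes.

\subsection{Protocol Sequences}

A \emph{protocol sequence} is a non-empty periodic set $S\subseteq\Z$, and its density is its \emph{duty factor}. A codeword of a CAC is a special case. A \emph{window} of length $T$ is a set of $T$ consecutive integers.

Suppose that user $j\in[N]\triangleq\{1,\ldots,N\}$ holds the sequence $S_j$ and has offset $\tau_j\in\Z$. If $A\subseteq[N]$ is the active set, the number of \emph{successes} of $i\in A$ in a window $I$ is
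\[
\sigma_i\triangleq\Big|\,\big(I\cap(S_i+\tau_i)\big)\setminus\bigcup_{j\in A\setminus\{i\}}(S_j+\tau_j)\Big|.
\]
In slotted ALOHA, by comparison, user $j$ transmits in each slot independently with probability $f_j$. The expected number of successes is then $\pi_i(A)f_iT$, where
\[
\pi_i(A)\triangleq\prod_{j\in A\setminus\{i\}}(1-f_j).
\]

\subsection{Known Results}

The long-run limit of the channel is classical.

\begin{theorem}[\cite{MM85}]\label{thm:MM}
The outer boundary of the capacity region of the $N$-user collision channel without feedback consists of the vectors $\big(f_i\pi_i([N])\big)_{i\in[N]}$ with $f_i\ge0$ and $\sum_if_i=1$.
\end{theorem}

The sequences that attain these rates in~\cite{MM85} are shift-invariant, a property that forces a period exponential in $N$~\cite{SCSW09}. Wobbling sequences~\cite{Wong07} and CRT sequences~\cite{SW10crt} have polynomial period. For equal rates they guarantee a total throughput of about $1/4$, whereas the capacity tends to $1/e$. Schedules selected by a union bound over active sets and offsets, as in~\cite{DKS23}, incur factors of $\log N$.

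For constant-weight CACs, the best lengths are understood.

\begin{theorem}[\cite{SW10}]\label{thm:SW}
For every $w\ge2$, $\limsup_{L\to\infty}K(L,w)/L=1/(2w-2)$.
\end{theorem}

The codes behind Theorem~\ref{thm:SW} are equi-difference, as are the optimal codes in~\cite{SWC10,LWXZ}. The optimal mixed-weight codes in~\cite{LWXZ} have two distinct weights and length $(w-1)p^r$, $wp^r$ or $(2w-1)p^r$, for special primes $p$.

For an arbitrary length, Roche-Newton, Shkredov and Winterhof~\cite{RSW18} used generators without small prime factors. Their construction gives equi-difference codes with order $L/(w\log w)$ codewords, which leaves a logarithmic gap to the counting bound.

\subsection{Main Contributions}

Our main result, Theorem~\ref{thm:main}, states that whenever $\sum_if_i\le1$, a single family of protocol sequences satisfies
\begin{equation}\label{eq:main}
\sigma_i\ \ge\ \big(\pi_i(A)-\varepsilon\big)f_iT-\kappa|A|
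\end{equation}
for all active sets, offsets and windows. The constant $\kappa$ depends only on $\varepsilon$. It does not depend on the number of potential users or on the ratios between their rates, and the number of active users need not be known.

The sequences have two layers. The outer layer is a Bohr set of rank three. Bohr sets are standard in additive combinatorics~\cite{TV06}. Like equi-difference codewords they have few differences, so all offsets can be controlled at once by counting common differences. We keep these counts small for every user and at every time scale by maximizing one potential function. The inner layer consists of short patterns, which force the interfering users to collide with one another and so produce the product $\pi_i(A)$.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Problem & Previous results & This paper\\ \hline\hline
Rates near capacity & exponential period \cite{MM85,SCSW09} & delay $O(|A|/f_i)$ for user $i$\\ \hline
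Delay of a priority user & order $k^2$ or more with CACs & $O(k)$\\ \hline
Mixed-weight CACs & special lengths and weights \cite{LWXZ} & all weights, all $L\ge Cw^3$\\ \hline
Worst-case order of $K^e(L,w)/L$ & between $1/(w\log w)$ \cite{RSW18} and $1/w$ & $1/(w\log w)$\\ \hline
\end{tabular}
\smallskip
\caption{Previous and new results. Here $k$ users are active and $w$ is the largest weight.}
\label{tab:comparison}
\end{table}

Table~\ref{tab:comparison} compares the following results with earlier work.
\begin{enumerate}[1.]
\item We prove \eqref{eq:main}. Its rate is optimal up to $\varepsilon$, and its additive term has the optimal order.
\item Delays $|A|d_i$ can be guaranteed if $\sum_i1/d_i$ is at most an absolute constant, and only if $\sum_i1/d_i\le4$.
\item For $L\ge C(\varepsilon)\max_iw_i^3$, a mixed-weight CAC exists whenever $\sum_i(2w_i-1)\le(1-\varepsilon)L/4$. This condition is necessary up to a constant factor.
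\item The logarithm in the construction of~\cite{RSW18} cannot be removed for general lengths. Thus equi-difference codes can be far from optimal.
\end{enumerate}

Section~\ref{sec:tools} provides two estimates on lattices and Bohr sets. Section~\ref{sec:sequences} constructs the protocol sequences and proves their optimality. Sections~\ref{sec:mixed} and~\ref{sec:equi} treat mixed-weight and equi-difference CACs, and Section~\ref{sec:conclusion} concludes.

\section{Lattice Points and Bohr Sets}\label{sec:tools}

We write $|\cdot|$ for the maximum norm on $\R^d$ and $x_+\triangleq\max\{x,0\}$. For $y\in\TT^3\triangleq\R^3/\Z^3$, let $\|y\|$ be the distance from $y$ to $0$ in this norm.

The first lemma says that a lattice is evenly distributed in boxes of a given shape, unless its points lie on few hyperplanes.

\begin{lemma}\label{lem:lattice}
For $d\ge2$ and $0<\delta<1$ there is a constant $C_1(d,\delta)$ with the following property. Let $\Lambda\subset\R^d$ be a lattice of covolume $1$, let $\mathcal B=\prod_{m=1}^d[0,\ell_m)$ have volume $V$, and let $R$ be a positive integer. Put
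\[
\nu\triangleq|\{v\in\Lambda:\ |v_m|\le\ell_m/R\text{ for all }m\}|.
\]
Then at least one of the following holds.
\begin{enumerate}[(i)]
\item Every translate of $\mathcal B$ contains between $(1-\delta)V$ and $(1+\delta)V$ points of $\Lambda$.
\item Every translate of $\mathcal B$ contains at most $C_1R^{d-1}\nu$ points of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale the axes so that $\mathcal B$ is a unit cube and $\Lambda$ has covolume $1/V$. Fix an integer $h>2d$ such that $(1\pm2d/h)^d\in[1-\delta,1+\delta]$, and consider any translate of the cube.

Suppose first that the lattice vectors of norm at most $1/h$ span $\R^d$. The parallelepiped on $d$ independent such vectors contains a fundamental domain $D$ of $\Lambda$, and all points of $D$ have norm at most $d/h$. The sets $v+D$, for lattice points $v$ in the cube, are disjoint and have volume $1/V$. They lie in the cube enlarged by $d/h$ on each side, and they cover the interior of the cube shrunk by $d/h$ on each side. This gives (i).

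Otherwise, divide the cube into $h^d$ equal subcubes. The lattice points in each subcube lie on one affine hyperplane. Divide the original cube also into $R^d$ equal cells. A hyperplane meets at most $d$ cells in each column parallel to the largest coordinate of its normal vector, and hence at most $dR^{d-1}$ cells. Each cell contains at most $\nu$ lattice points. So (ii) holds with $C_1=dh^d$.
\end{proof}

The next variance bound is the reason for working in rank three.

\begin{lemma}\label{lem:variance}
There is an absolute constant $C_2\ge1$ with the following property. For $0<r\le1/2$ there is a continuous function $F_r\ge0$ on $\TT^3$ such that $F_r(y)\ge1$ whenever $\|y\|\le r$. Moreover, let $n(1),n(2),\ldots$ be non-negative numbers, only finitely many nonzero, and let $\theta$ be uniform on $\TT^3$. Then $X=\sum_xn(x)F_r(x\theta)$ satisfies
\[
\E X\le C_2r^3\sum_xn(x),\qquad \Var X\le C_2r^3\sum_xn(x)^2.
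\]
\end{lemma}

\begin{proof}
Let $q=\lfloor1/(2r)\rfloor\ge1/(4r)$, and take the product of Fej\'er kernels
\[
F_r(y)\triangleq\prod_{m=1}^3\frac{\pi^2}{4}\left(\frac{\sin\pi qy_m}{q\sin\pi y_m}\right)^2 .
\]
Each factor is at least $1$ when $|y_m|\le1/(2q)$. The Fourier coefficients $\widehat F_r(\xi)$ lie in $[0,16q^{-3}]$ and vanish for $|\xi|\ge q$. The bound on $\E X=\widehat F_r(0)\sum_xn(x)$ follows.

With $g(t)=\sum_xn(x)e^{2\pi\mathrm{i}xt}$, we have
\[
X-\E X=\sum_{\xi\ne0}\widehat F_r(\xi)\,g(\xi\cdot\theta).
\]
Each function $g(\xi\cdot\theta)$ has squared $L^2$ norm $\sum_xn(x)^2$. Group the frequencies into rays $\{\xi_0,2\xi_0,\ldots\}$, with $\xi_0\in\Z^3$ primitive. Terms from different rays have disjoint spectra and are therefore orthogonal. The ray of $\xi_0$ has at most $q/|\xi_0|$ nonzero terms, and at most $26s^2$ integer vectors have norm $s$. Hence
\[
\Var X\le\sum_{s=1}^{q}26s^2\Big(\frac{16}{q^2s}\Big)^2\sum_xn(x)^2=\frac{26\cdot256}{q^3}\sum_xn(x)^2. \qedhere
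\]
\end{proof}

\section{New Protocol Sequences Based on Bohr Sets}\label{sec:sequences}

\subsection{Choosing the frequencies}

The sets $B_i$ below play the role of the difference sets of a CAC. They may overlap, but the total overlap seen by each user is small at every scale.

\begin{lemma}\label{lem:freq}
Let $C_3=6000C_2$, and let $T_0$ be a positive integer. Let $r_1,\ldots,r_N>0$ and $\gamma_i=r_i^3$. Suppose that $\sum_i\gamma_i\le\Gamma$ and $\lambda\triangleq C_3\Gamma\le1$. Then there are rational points $\theta_1,\ldots,\theta_N\in\TT^3$ such that the sets
\[
B_i\triangleq\{x\in[T_0]:\ \|x\theta_i\|\le r_i\}
\]
satisfy, for all $i$ and all real $T>0$,
\begin{align}
|B_i\cap[1,T]|&\le128\gamma_iT,\label{eq:single}\\
\sum_{j\ne i}|B_i\cap B_j\cap[1,T]|&\le256\lambda\gamma_iT+1/\lambda.\label{eq:pair}
\end{align}
\end{lemma}

\begin{proof}
Call $\theta_i$ \emph{admissible} if $\|x\theta_i\|>2r_i$ for all integers $1\le x\le1/(128\gamma_i)$. Each $x$ excludes a set of measure at most $64\gamma_i$, so the admissible points have measure at least $1/2$. For an admissible point, the elements of $B_i\cup\{0\}$ are more than $1/(128\gamma_i)$ apart. This gives \eqref{eq:single}.

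\textit{Step 1: A smoothed maximum.}
For a non-negative sequence $u=(u_s)_{s\ge0}$, define
\[
\Phi(u)\triangleq\inf_{t\ge0}\Big(t+\sum_{s\ge0}2^{s/2}(u_s-t)_+^2\Big).
\]
This function is non-decreasing in every coordinate, $\Phi(0)=0$, and
\begin{equation}\label{eq:Phi-max}
\Phi(u)\le\lambda\quad\Longrightarrow\quad u_s\le\lambda+\lambda^{1/2}2^{-s/4}\ \text{ for all }s.
\end{equation}
Let $v$ be a random non-negative sequence with $\E v_s\le\mu$ and $\Var v_s\le\mu2^{-s}$ for all $s$. We claim that
\begin{equation}\label{eq:Phi-step}
\E\,\Phi(u+v)\le\Phi(u)+5\mu.
\end{equation}
Indeed, for any $t\ge0$,
\[
(u_s+v_s-t-\mu)_+\le\big|(u_s-t)_++v_s-\E v_s\big|.
\]
The square of the right side has mean $(u_s-t)_+^2+\Var v_s$. Using $t+\mu$ in the definition of $\Phi(u+v)$, together with $\sum_s2^{-s/2}<4$, gives \eqref{eq:Phi-step}.

\textit{Step 2: An extremal partial assignment.}
A \emph{partial assignment} is a set $J\subseteq[N]$ with an admissible $\theta_i$ for each $i\in J$. For $i\in J$ put
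\[
u^i_s\triangleq2^{-s}\sum_{j\in J\setminus\{i\}}\big|B_i\cap B_j\cap[1,2^s/\gamma_i]\big|,
\]
and define the value of the assignment by
\[
\Psi\triangleq\sum_{i\in J}\gamma_i\big(\lambda-\Phi(u^i)\big).
\]
The value depends only on $J$ and the sets $B_i\subseteq[T_0]$, so some partial assignment maximizes it. Fix one. Then $\Phi(u^i)\le\lambda$ for every $i\in J$. Otherwise, deleting $i$ would remove a negative term and decrease no other term.

Let $i\in J$, and suppose $B_i\cap[1,T]\ne\emptyset$. Then $\gamma_iT>1/128$, so the least $y\in\{1,2,4,\ldots\}$ with $y\ge\gamma_iT$ satisfies $y\le128\gamma_iT$. By \eqref{eq:Phi-max},
\begin{equation}\label{eq:load}
\sum_{j\in J\setminus\{i\}}|B_i\cap B_j\cap[1,T]|\le\lambda y+\lambda^{1/2}y^{3/4}\le\min\{2y,\ 2\lambda y+1/\lambda\}.
\end{equation}
The last bound uses $(\lambda y)^{3/4}(1/\lambda)^{1/4}\le\lambda y+1/\lambda$. So \eqref{eq:pair} follows once we know that $J=[N]$.

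\textit{Step 3: Every user is assigned.}
Suppose that $j\notin J$. Let $n(x)$ be the number of $i\in J$ with $x\in B_i$. By \eqref{eq:single} and the bound $2y$ in \eqref{eq:load}, for every $T$,
\[
\sum_{x\le T}n(x)\le\sum_{x\le T}n(x)^2\le384\,\Gamma T.
\]
Add user $j$ with a uniformly random $\theta_j$. Its own sequence satisfies
\[
u^j_s\le2^{-s}\sum_{x\le2^s/\gamma_j}n(x)F_{r_j}(x\theta_j).
\]
By Lemma~\ref{lem:variance}, we may apply \eqref{eq:Phi-step} to the right side with $u=0$ and $\mu=384C_2\Gamma$. Thus $\E\,\Phi(u^j)\le1920C_2\Gamma$.

For $i\in J$, the entry $u^i_s$ increases by at most
\[
2^{-s}\sum_{x\in B_i,\ x\le2^s/\gamma_i}F_{r_j}(x\theta_j).
\]
By \eqref{eq:single} and Lemma~\ref{lem:variance}, inequality \eqref{eq:Phi-step} applies with $\mu=128C_2\gamma_j$. So the increase $\Delta_i\ge0$ of $\Phi(u^i)$ has mean at most $640C_2\gamma_j$.

The non-negative quantity $\gamma_j\Phi(u^j)+\sum_{i\in J}\gamma_i\Delta_i$ therefore has mean at most $2560C_2\Gamma\gamma_j$. For some admissible $\theta_j$ it is at most $5120C_2\Gamma\gamma_j<\lambda\gamma_j$. This choice increases $\Psi$, a contradiction.

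Finally, replace each $\theta_i$ by a sufficiently close rational point. No element enters $B_i$, so \eqref{eq:single} and \eqref{eq:pair} remain true.
\end{proof}

\subsection{The outer layer}

For sets $U_i,U_j\subseteq\Z$, let $H_{ij}(T)$ be the maximum of $|U_i\cap(U_j+\tau)\cap I|$ over all $\tau\in\Z$ and all windows $I$ of length $T$.

\begin{proposition}\label{prop:outer}
For $0<\delta<1$ and $M\ge1$ there is a constant $\kappa_1(\delta,M)$ with the following property. Let $T_0$ be a positive integer, and let $\beta_1,\ldots,\beta_N\in(0,1]$ have sum at most $M$. Then there are periodic sets $U_1,\ldots,U_N\subseteq\Z$ such that, for all $i$ and all integers $1\le T\le T_0$:
\begin{enumerate}[(i)]
\item if $\beta_iT\ge\kappa_1$, every window of length $T$ contains between $(1-\delta)\beta_iT$ and $(1+\delta)\beta_iT$ elements of $U_i$;
\item for every $A'\subseteq[N]\setminus\{i\}$,
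\[
\sum_{j\in A'}H_{ij}(T)\le\Big(\delta+\sum_{j\in A'}\beta_j\Big)\beta_iT+\kappa_1(|A'|+1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta'=\delta/(2M)$, and let $C_1$ be the larger of $C_1(4,\delta')$ and $C_1(7,\delta')$. Let $R=\lceil1024C_1C_3M/\delta\rceil$ and $b_i=\beta_i^{1/3}$. Apply Lemma~\ref{lem:freq} with $r_i=b_i/R$ and $\Gamma=M/R^3$, so that $\gamma_i=\beta_i/R^3$ and $\lambda=C_3M/R^3\le1$. Define
\[
U_i\triangleq\{t\in\Z:\ t\theta_i\in[0,b_i)^3\ (\bmod\ \Z^3)\},\qquad \kappa_1\triangleq 2C_1R^6/\lambda\ge R^4.
\]
The set $U_i$ is periodic because $\theta_i$ is rational.

(i) The elements of $U_i$ in a window correspond to the points of the lattice $\{(t,t\theta_i+z):t\in\Z,\ z\in\Z^3\}$ in a box with sides $T,b_i,b_i,b_i$. Here $V=\beta_iT\ge R^4$, and \eqref{eq:single} gives
\[
\nu=1+2|B_i\cap[1,T/R]|\le1+256V/R^4\le257V/R^4.
\]
Alternative (ii) of Lemma~\ref{lem:lattice} would give at most $257C_1V/R<V$ points in every translate of the box. This is impossible, since the average over all translates is $V$. So alternative (i) holds.

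(ii) Use the lattice $\{(t,t\theta_i+z,t\theta_j+z'):t\in\Z,\ z,z'\in\Z^3\}$ in $\R^7$, and the box with sides $T,b_i,b_i,b_i,b_j,b_j,b_j$. Changing the window or the shift $\tau$ only translates the box. In either alternative of Lemma~\ref{lem:lattice},
\[
H_{ij}(T)\le(1+\delta')\beta_i\beta_jT+C_1R^6\big(1+2|B_i\cap B_j\cap[1,T/R]|\big).
\]
By \eqref{eq:pair}, the sum over $j\in A'$ is at most
\[
\Big(\frac\delta2+\sum_{j\in A'}\beta_j\Big)\beta_iT+\frac{512C_1C_3M}{R}\,\beta_iT+C_1R^6\Big(|A'|+\frac2\lambda\Big).
\]
The choices of $R$ and $\kappa_1$ complete the proof.
\end{proof}

\subsection{The inner layer}

The next lemma is an approximate form of the shift-invariance in~\cite{MM85,SCSW09}, in which a pattern may be used by several users.

\begin{lemma}\label{lem:inner}
For $0<\rho<1$ and a positive integer $m$ there is $n=n(\rho,m)$ with the following property. For any $\rho_1,\ldots,\rho_m\in[\rho^2,1]$ there are sets $Q_1,\ldots,Q_m\subseteq\Z_n$ such that $|Q_c|\le(1+\rho)\rho_cn$ and
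\[
\Big|Q_c\setminus\bigcup_l(Q_{c_l}+\tau_l)\Big|\ge\rho_cn\Big(\prod_l(1-\rho_{c_l})-\rho\Big)
\]
for every $c$ and every finite list of pairs $(c_l,\tau_l)$ with $c_l\ne c$ and $\tau_l\in\Z_n$.
\end{lemma}

\begin{proof}
Let $h=\lceil\rho^{-2}\ln(1/\rho)\rceil$. For a list longer than $h$, the right side is not positive. Repeating a pair does not change the left side and does not increase the right side. So we need only consider lists of at most $h$ distinct pairs, including the empty list.

Put each element of $\Z_n$ into $Q_c$ with probability $\rho_c$, making all $mn$ choices independently. The left side has mean $\rho_cn\prod_l(1-\rho_{c_l})$, and changing one choice alters it by at most $h$. By McDiarmid's inequality~\cite{McD89}, it differs from its mean by more than $\rho^3n$ with probability at most $2\exp(-2\rho^6n/(mh^2))$. There are at most $m(mn+1)^h$ choices of $c$ and a list. For large $n$, therefore, some outcome has no such deviation. Since $\rho^3\le\rho\rho_c$, both assertions follow.
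\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1$ there is a constant $\kappa=\kappa(\varepsilon)$ with the following property. For any $N$ and any $f_1,\ldots,f_N>0$ with $\sum_if_i\le1$, there are protocol sequences $S_1,\ldots,S_N$ such that
\[
\sigma_i\ \ge\ \big(\pi_i(A)-\varepsilon\big)f_iT-\kappa|A|
\]
for every $A\subseteq[N]$, every $i\in A$, all offsets, and every window of any length $T$. The duty factor of $S_i$ lies between $(1-\varepsilon)f_i$ and $(1+\varepsilon)f_i$.
\end{theorem}

\begin{proof}
Let $\rho=\varepsilon/10$. Call user $j$ \emph{light} if $f_j\le\rho^2$, and \emph{heavy} otherwise. Write $f_j=\beta_j\rho_j$, where
\[
(\beta_j,\rho_j)=\begin{cases}(f_j/\rho,\ \rho)&\text{if $j$ is light},\\ (1,\ f_j)&\text{if $j$ is heavy}.\end{cases}
\]
Then $\sum_j\beta_j\le M\triangleq2\rho^{-2}$. Each heavy user forms its own class. Group the light users greedily into classes, so that the sum of the $\beta_j$ is at most $2\rho$ in every class and at least $\rho$ in all but one. There are at most $m=\lceil2\rho^{-2}\rceil+1$ classes in total. Lemma~\ref{lem:inner} gives a pattern $Q_{c(j)}\subseteq\Z_n$, with parameter $\rho_j$, for the class $c(j)$ of each user $j$.

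Apply Proposition~\ref{prop:outer} with $\delta=\rho^2$ and an even integer $T_0\ge8\kappa_1N/(\rho\min_jf_j)$. Put $a=\lceil\rho^{-2}\rceil$. Note that $a$, $n$ and $\kappa_1$ depend only on $\varepsilon$. Divide time into \emph{frames}, each consisting of $a$ \emph{cells} of $n$ slots, and define
\[
S_j\triangleq\big\{t\in\Z:\ \lfloor t/(an)\rfloor\in U_j,\ \ t\bmod n\in Q_{c(j)}\big\}.
\]
The density of $U_j$ is within a factor $1\pm\rho^2$ of $\beta_j$, and that of $Q_{c(j)}$ is within a factor $1\pm\rho$ of $\rho_j$. This proves the claim on duty factors.

Fix $A$, $i\in A$ and the offsets. We may assume $\tau_i=0$. We first show that in a window of $G\le T_0$ whole frames,
\begin{equation}\label{eq:frames}
\sigma_i\ge\big(\pi_i(A)-7\rho\big)f_i\,anG-4an\kappa_1|A|.
\end{equation}
Let $y=\beta_iG$. If $y<\kappa_1$, the right side is negative, so assume $y\ge\kappa_1$. Let $\mathcal X$ be the set of cells in the window whose frame index lies in $U_i$. By Proposition~\ref{prop:outer}(i), $|\mathcal X|\ge(1-\rho^2)ay$.

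Say that $j$ is \emph{present} in a cell if the cell contains a slot $t$ with $\lfloor(t-\tau_j)/(an)\rfloor\in U_j$. The frame boundaries of $j$ cut every frame of $i$ at the same position, and the numbers of cells met by the two parts sum to at most $a+1$. Hence $j$ is present in at most $(a+1)H_{ij}(G)$ cells of $\mathcal X$.

For a cell of $\mathcal X$, let $Y$ be the number of light users of $A\setminus\{i\}$ present in it. Let $Y'$ count those among them in the class of $i$. Let $P$ be the product of $1-f_j$ over the heavy users of $A\setminus\{i\}$. The number of successes of $i$ in this cell is at least
\begin{equation}\label{eq:cell}
\rho_in\big(P(1-\rho)^{Y}-\rho-Y'\big).
\end{equation}
This follows from Lemma~\ref{lem:inner} when $Y'=0$, and is trivial otherwise.

Let $F\le1$ be the sum of $f_j$ over the light users of $A\setminus\{i\}$, and let $z=2\kappa_1|A|/y$. We have $(1+1/a)/(1-\rho^2)\le1+3\rho^2$. So Proposition~\ref{prop:outer}(ii) bounds the averages over $\mathcal X$ by
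\begin{align*}
\overline Y&\le(1+3\rho^2)(F/\rho+\rho^2)+z\le F/\rho+1+z,\\
\overline{Y'}&\le(1+3\rho^2)(2\rho+\rho^2)+z\le3\rho+z.
\end{align*}
By Jensen's inequality and $(1-\rho)^{1/\rho}\ge(1-\rho)/e$, the average of $(1-\rho)^Y$ is at least
\[
e^{-F}(1-\rho)^{2+z}\ge e^{-F}-2\rho-z.
\]
Also $Pe^{-F}\ge\pi_i(A)$. Thus the average of \eqref{eq:cell} is at least $\rho_in(\pi_i(A)-6\rho-2z)$. Since $\sigma_i\ge0$, the bound on $|\mathcal X|$ gives
\[
\sigma_i\ge an\rho_iy\,\big(\pi_i(A)-7\rho-2z\big).
\]
As $\rho_iy=f_iG$ and $\rho_i\le1$, this implies \eqref{eq:frames}.

If $G>T_0$, split the window into blocks of between $T_0/2$ and $T_0$ frames. By the choice of $T_0$, the additive term in \eqref{eq:frames} is at most $\rho f_i$ times the number of slots in a block. So \eqref{eq:frames} holds for every $G$ with $8\rho$ in place of $7\rho$. Finally, a window of $T$ slots contains at least $T/(an)-2$ whole frames. The theorem follows with $\kappa=an(4\kappa_1+2)$.
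\end{proof}

\subsection{Optimal throughput and delay}

Two standard arguments, averaging over offsets~\cite{MM85} and blocking one packet per user~\cite{SWSC09}, show that both terms of Theorem~\ref{thm:main} are needed.

\begin{proposition}\label{prop:converse}
Consider any protocol sequences with duty factors $f_j$, and let $i\in A$.
\begin{enumerate}[(i)]
\item For some offsets, the long-run throughput of $i$ is at most $\pi_i(A)f_i$.
\item For some offsets, $i$ has no success in some window of length $\lfloor(|A|-1)/f_i\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
For independent offsets, uniform modulo a common period, the mean throughput is $\pi_i(A)f_i$. This gives (i). For (ii), some window of the stated length contains at most $|A|-1$ packets of $i$. Shift a different active user onto each of them.
\end{proof}

The next result describes the achievable delays with no restriction on the duty factors.

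\begin{corollary}\label{cor:kraft}
Call positive integers $d_1,\ldots,d_N$ \emph{achievable} if some protocol sequences give each $i\in A$ a success in every window of length $|A|d_i$, for all $A$ and all offsets. There is an absolute constant $c>0$ such that
\[
\sum_i\frac1{d_i}\le c\quad\Longrightarrow\quad(d_i)\text{ is achievable}\quad\Longrightarrow\quad\sum_i\frac1{d_i}\le4.
\]
\end{corollary}

\begin{proof}
Let $\kappa=\kappa(1/4)$ and $c=1/(16\kappa)$. Apply Theorem~\ref{thm:main} with $f_i=8\kappa/d_i$. Then $\sum_if_i\le1/2$, so $\pi_i(A)\ge1/2$. A window of length $|A|d_i$ thus contains at least $\kappa|A|>0$ successes.

Conversely, let all users be active. Take a set $A_0$ of at most $\lceil N/2\rceil$ users and give them offset $0$. For $i\in A_0$, every window of length $Nd_i$ contains at least $N-|A_0|+1\ge N/2$ slots in which $i$ is the only transmitter from $A_0$. Otherwise the users outside $A_0$ could block all such slots. These sets of slots are disjoint for different $i$, so $\sum_{i\in A_0}1/(2d_i)\le1$. Two such sets $A_0$ cover $[N]$.
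\end{proof}

\begin{remark}\label{rem:cac}
CACs cannot offer this range of priorities. Consider a mixed-weight CAC designed for $k\ge2$ active users, so that all weights are at least $k$. For $i\ne j$ the $w_iw_j$ differences in $S_i-S_j$ are distinct, and hence $f_i=w_i/L\le1/k$. By Proposition~\ref{prop:converse}(ii), every user can be blocked for $k(k-1)$ slots, whatever its weight. In contrast, Corollary~\ref{cor:kraft} gives any fixed number of users delay $O(k)$. All others keep delay $O(kN)$, while a CAC needs length $L>(k-1)N$.
\end{remark}

\begin{remark}
Our optimality claims concern given duty factors, or guarantees that cover all active sets. If the number of active users is known to be much smaller than $N$, one may let $\sum_if_i$ exceed $1$. The codes of~\cite{NGM92} then give equal users a shorter delay.
\end{remark}

\section{Mixed-Weight CACs of Every Length}\label{sec:mixed}

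We return to strictly disjoint difference sets, and use two elementary facts. The first is the computation behind the CRT codes of~\cite{SWSC09}. The second is a familiar rounding device.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}[(i)]
\item Let $p$ be a prime, $q\ge2W-1$, $|a|,|b|<W$ and $0\le g,h<p$. If $a(1+qg)\equiv b(1+qh)\pmod{qp}$, then $a=b$, and either $g=h$ or $p\mid a$.
\item If a mixed-weight CAC of length $L'$ exists, then one with the same weights exists for every length $L\ge2L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reduction modulo $q$ gives $a=b$, and then $p\mid a(g-h)$.

(ii) Define $\psi:\Z_{L'}\to\Z_L$ by $\psi(x)=\lfloor xL/L'\rfloor$. Suppose $\psi(x)-\psi(y)=\psi(x')-\psi(y')$. Then $(x-y-x'+y')L/L'$ is at distance less than $2$ from a multiple of $L$. As $L/L'\ge2$, we get $x-y=x'-y'$ in $\Z_{L'}$. So $\psi$ is injective and preserves the disjointness of difference sets.
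\end{proof}

For a prime $p\ge w$, part (i) shows that the $p$ generators $1+(2w-1)g$, $0\le g<p$, give a CAC of length $(2w-1)p$ and weight $w$. We call it the \emph{CRT code}. Choosing $p\in(L/(8w),L/(4w)]$ and applying part (ii), we obtain
\begin{equation}\label{eq:K-lower}
K(L,w)\ge\frac{L}{8w}\qquad\text{for every }L\ge8w^2.
\end{equation}
To combine different weights in one code, we apply part (i) a second time.

\begin{theorem}\label{thm:mixed}
For $0<\varepsilon<1$ there is a constant $C(\varepsilon)$ with the following property. Let $2\le w_1,\ldots,w_N\le w$ and $L\ge C(\varepsilon)w^3$. A mixed-weight CAC of length $L$ with these weights exists if
\[
\sum_i(2w_i-1)\le(1-\varepsilon)L/4,
\]
and only if $\sum_i(2w_i-2)\le L+2w^2$.
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon/5$. Choose a prime $p\in[w/\delta,2w/\delta]$, and put $W=\lfloor L/(4p)\rfloor$ and $q=2W$. If $C(\varepsilon)$ is large, then $W\ge(1-\delta)L/(4p)$ and $W/w^2$ is large. By the prime number theorem, for each $2\le v\le w$ there is then a prime $p_v\ge w$ with
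\[
(1-\delta)W\le(2v-1)p_v\le W.
\]
Represent the $p_v$ codewords of the CRT code of weight $v$ by subsets of the integer interval $[0,W)$. Their sets of nonzero integer differences are disjoint. So at most $W/p\le2\delta W/(2v-1)$ of them have a nonzero difference divisible by $p$. Discarding these leaves a family $\mathcal F_v$ with
\[
|\mathcal F_v|\ge(1-3\delta)W/(2v-1).
\]

Suppose that $n_v$ users have weight $v$. Reserve $\lceil n_v/|\mathcal F_v|\rceil$ values $g\in\{0,\ldots,p-1\}$ for this weight, using different values for different weights. This is possible, because the total number reserved is at most
\[
w+\frac{\sum_i(2w_i-1)}{(1-3\delta)W}\le\delta p+\frac{1-5\delta}{1-4\delta}\,p\le p.
\]
Take the sets $(1+qg)X\subseteq\Z_{qp}$, where $X\in\mathcal F_v$ and $g$ is reserved for $v$. By Lemma~\ref{lem:elementary}(i), such a set has $v$ elements, and two of them share a nonzero difference only if they have the same $g$ and the same $X$. We thus obtain at least $n_v$ codewords of each weight $v$. Since $qp\le L/2$, Lemma~\ref{lem:elementary}(ii) gives the required code.

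For necessity we follow~\cite{SWC10,LWXZ}. Let $H$ be the stabilizer of $S_i-S_i$. Kneser's theorem~\cite[Theorem~5.5]{TV06} gives $|S_i-S_i|\ge2w_i-|H|$, that is,
\[
|d^*(S_i)|\ge2w_i-2-|H\setminus\{0\}|.
\]
Moreover, $H\setminus\{0\}\subseteq d^*(S_i)$. If $|d^*(S_i)|<2w_i-2$, all elements of $H$ therefore have order at most $2w$. There are at most $2w^2$ nonzero elements of such order in $\Z_L$, and each lies in at most one set $d^*(S_i)$. Summing over $i$ proves the bound.
\end{proof}

\section{The Logarithmic Loss of Equi-Difference CACs}\label{sec:equi}

The rounding in Lemma~\ref{lem:elementary} does not preserve arithmetic progressions. We now show that for some lengths, progressions have to be given up. The result is a modular counterpart of Szemer\'edi's theorem on distinct products~\cite{Sze76}, with one factor an interval. The letter $\ell$ denotes a prime.

\begin{theorem}\label{thm:equi}
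There is an absolute constant $C$ with the following property. If $w\ge3$ and the largest power of $2$ not exceeding $w-1$ divides $L$, then
\[
K^e(L,w)\le C\,\frac Lw\prod_{\ell\mid L,\ \ell<w}\Big(1-\frac1\ell\Big).
\]
\end{theorem}

\begin{proof}
Let $k=w-1$ and $h=\log_2k$. Let $\mathcal P$ be the set of odd primes $\ell\le k$ that divide $L$, and put $\Pi=\prod_{\ell\in\mathcal P}(1-1/\ell)$. For $x\in\Z_L$, let $D(x)=\{\ell\in\mathcal P:\ell\mid x\}$.

Fix one generator for each codeword. For different generators $g$, the sets $\{g,2g,\ldots,kg\}$ are disjoint. We select one multiple of each generator and count its possible values. Let $N_\omega$ be the number of generators with $|D(g)|=\omega$.

If $\omega=0$, select $x=2^{\lfloor h\rfloor}g$. Then $2^{\lfloor h\rfloor}\mid x$ and $D(x)=\emptyset$. By the Chinese Remainder Theorem, $N_0\le2L\Pi/k$.

Now fix $\omega\ge1$. For each integer $1\le t<h$, split $\mathcal P\cap(2^t,2^{t+1}]$ into groups of size
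\[
n_t=1+\Big\lfloor\frac{h}{\omega(t+1)}\Big\rfloor,
\]
allowing the last group to be smaller. Let $\mu_Y$ be the least prime of a group $Y$. The other primes of $Y$ have product at most $k^{1/\omega}$. Also $\prod_{\ell\in Y}\ell/(\ell-1)\le2$, by comparison with the telescoping product over all integers in $(2^t,2^{t+1}]$.

The \emph{type} of a generator $g$ is the list of numbers $r_Y=|D(g)\cap Y|$. Fix a type that occurs, with $\sum_Yr_Y=\omega$. Let $E$ be the union of the groups with $r_Y\ge1$, and put
\[
b=\prod_{\ell\in E}\ell\ \Big/\prod_Y\mu_Y^{r_Y}.
\]
For a generator $g$ of this type,
\[
1\le\prod_{\ell\in E\setminus D(g)}\ell\le b\le k,
\]
where the last inequality holds because $E$ consists of at most $\omega$ groups. Let $2^j$ be the largest power of $2$ not exceeding $k/b$, and select
\[
x=\Big(2^j\prod_{\ell\in E\setminus D(g)}\ell\Big)g.
\]
The multiplier is at most $k$. Moreover $2^j\mid x$ and $D(x)=E$. So the number of generators of this type is at most
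\[
\frac{L\Pi}{2^j}\prod_{\ell\in E}\frac1{\ell-1}\le\frac{2L\Pi}{k}\prod_{Y:\,r_Y\ge1}2\mu_Y^{-r_Y}.
\]
Insert the factor $(2/3)^\omega\prod_Y(3/2)^{r_Y}=1$ and sum over all types. As $\mu_Y\ge3$, we have $2\sum_{r\ge1}(3/(2\mu_Y))^r\le6/\mu_Y$. Therefore
\begin{equation}\label{eq:types}
N_\omega\le\frac{2L\Pi}{k}\Big(\frac23\Big)^{\omega}\exp\Big(6\sum_Y\frac1{\mu_Y}\Big).
\end{equation}

The product of the primes in $(2^t,2^{t+1}]$ divides $\binom{2^{t+1}}{2^t}$, so there are at most $2^{t+1}/t$ of them. Since $n_t\ge\max\{1,h/(2\omega t)\}$,
\[
\sum_Y\frac1{\mu_Y}\le\sum_{1\le t<h}2^{-t}\Big(1+\frac{2^{t+1}}{tn_t}\Big)\le1+2\sum_{1\le t<h}\min\Big\{\frac1t,\frac{2\omega}h\Big\}\le5+2\ln(2\omega).
\]
Hence \eqref{eq:types} gives $N_\omega\le(2L\Pi/k)\,e^{30}(2\omega)^{12}(2/3)^\omega$. The sum over $\omega$ converges. Including the prime $2$ in $\Pi$ and replacing $k$ by $w$ change only the constant.
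\end{proof}

\begin{corollary}\label{cor:gap}
Let $w\ge3$ and $L\ge8w^2$. Then $K(L,w)=\Theta(L/w)$ and $K^e(L,w)=\Omega(L/(w\log w))$. If $L$ is divisible by $\operatorname{lcm}(1,\ldots,w-1)$, then
\[
K^e(L,w)=\Theta\Big(\frac{L}{w\log w}\Big)\qquad\text{and}\qquad\frac{K(L,w)}{K^e(L,w)}=\Theta(\log w).
\]
All implied constants are absolute.
\end{corollary}

\begin{proof}
The estimate for $K(L,w)$ follows from \eqref{eq:K-lower} and $|d^*(S)|\ge w-1$.

The lower bound for $K^e(L,w)$ is the construction of~\cite{RSW18}. With $k=w-1$, take as generators all positive integers $g\le(L-1)/(2k)$ that have no prime factor $\ell\le k$. The products $ag$ with $1\le a\le k$ are distinct and less than $L/2$, so these generators give a CAC. Their number is estimated by the standard sieve bound: for $x\ge2k\ge4$, the number of integers up to $x$ with no prime factor $\ell\le k$ is $\Omega(x/\log k)$~\cite[Ch.~III.6]{Ten15}.

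The matching upper bound follows from Theorem~\ref{thm:equi} and Mertens' estimate $\prod_{\ell<w}(1-1/\ell)=O(1/\log w)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} turns the expected throughput of slotted ALOHA into a hard guarantee for arbitrary priorities. The cost is an arbitrarily small loss of rate and a constant number of packets per active user. Corollary~\ref{cor:kraft} and Theorem~\ref{thm:mixed} characterize the achievable delays and the weights of mixed-weight CACs up to constant factors. Corollary~\ref{cor:gap} gives the exact order of the worst-case loss of equi-difference codes.

These results do not determine exact values of $K(L,w)$. The constants in Theorems~\ref{thm:main} and~\ref{thm:equi} are large, and Theorem~\ref{thm:main} does not give a closed formula for the sequences. We also leave open whether $w^3$ can be replaced by $w^2$ in Theorem~\ref{thm:mixed}, and whether equi-difference codes lose a logarithmic factor when the length is a prime of size polynomial in $w$.

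\end{document}
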